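\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}
\newcommand{\rvc}{\mathbf{rvc}}
\newcommand{\diam}{\mathrm{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\title{\textbf{\Large Rainbow vertex coloring of AT-free graphs and of\\
diametral path graphs of diameter at least six}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rainbow vertex coloring of a graph $G$ is a coloring in which every two vertices are joined by a path with no repeated color on its internal vertices. It needs at least $\diam(G)-1$ colors. Heggernes et al.\ conjectured that this many suffice for every diametral path graph. We prove the conjecture for all diametral path graphs of diameter at least~$6$, and for AT-free graphs of every diameter. In both cases an optimal coloring can be found in polynomial time. The result on AT-free graphs extends the theorem of Lima, van Leeuwen and van der Wegen on permutation graphs and answers a question of theirs.
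\end{abstract}

\section{Introduction}

A path in a vertex-colored graph is \emph{rainbow} if no two of its internal vertices share a color. Krivelevich and Yuster~\cite{KY} introduced the \emph{rainbow vertex connection number} $\rvc(G)$: the least number of colors with which $G$ can be colored so that every two vertices are joined by a rainbow path. Two vertices at maximum distance show that $\rvc(G)\ge\diam(G)-1$.

Computing $\rvc(G)$ is NP-hard even on bipartite graphs and split graphs~\cite{HILLL}. On the other hand, Heggernes et al.~\cite{HILLL} showed that the lower bound is attained by interval graphs and bipartite permutation graphs, and proposed a common explanation. A graph is a \emph{diametral path graph}~\cite{DK} if every connected induced subgraph $H$ has a dominating shortest path of length $\diam(H)$.

\begin{conjecture}[{\cite[Conjecture 15]{HILLL}}]\label{conj}
Every diametral path graph $G$ satisfies $\rvc(G)=\diam(G)-1$.
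\end{conjecture}

Lima, van Leeuwen and van der Wegen~\cite{LLW} proved the conjecture for permutation graphs, with an $O(n^2)$-time algorithm. They asked whether the problem is polynomial-time solvable on AT-free graphs, a class that lies between permutation graphs and diametral path graphs~\cite{COS97}. Dyrseth and Lima~\cite{DL} then proved the conjecture for diametral path graphs that are chordal, bipartite or claw-free. They also studied graphs in which only $G$ itself is required to have a dominating diametral path. There $\diam(G)$ colors suffice, but it is NP-complete to decide whether $\diam(G)-1$ do. We know of no further progress on the conjecture.

\paragraph{Our Results}
Our main theorem proves Conjecture~\ref{conj} for every diameter from six onwards. It does not even need the dominating paths to be diametral.

\begin{theoremintro}[=Theorem~\ref{thm:main}]
Let $G$ be a graph in which every connected induced subgraph has a dominating shortest path. If $\diam(G)\ge6$, then $\rvc(G)=\diam(G)-1$, and an optimal coloring can be found in $O(n^4)$ time.
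\end{theoremintro}

For AT-free graphs, and so for cocomparability and trapezoid graphs, we need no condition on the diameter. This answers the question of~\cite{LLW}.

\begin{theoremintro}[=Theorem~\ref{thm:at}]
If $G$ is AT-free, then $\rvc(G)=\diam(G)-1$. An optimal coloring can be found in $O(m^{3/2})$ time, and in linear time if the diameter is given.
\end{theoremintro}

We do not settle the conjecture completely. It remains open for diameters $3$, $4$ and $5$, outside AT-free graphs and the classes of~\cite{DL}.

As in~\cite{LLW}, we color the layers of a breadth-first search. The difference is that the search starts from a set of vertices. For AT-free graphs this set is a clique, chosen by a greedy procedure that Ducoffe~\cite{Duc} used to compute eccentricities. For the main theorem it need not be a clique, and we choose it by means of a partial order on the vertices of maximum eccentricity.

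\section{Preliminaries}

Throughout, $G$ is a finite, simple, connected graph with $n$ vertices, $m$ edges and diameter $D\ge2$. We write $u\sim v$ for adjacency and $d(u,v)$ for distance, and we identify paths with their vertex sets. For a vertex set $X$, let $N[X]$ be its closed neighborhood and $N(X)=N[X]\setminus X$. The set $X$ is \emph{dominating} if $N[X]=V(G)$. Let $I(u,v)$ be the set of vertices on shortest $u,v$-paths, and put
\[
N(u,v)=N(u)\cap I(u,v),\qquad F(u)=\{v: d(u,v)=D\}.
\]

An \emph{asteroidal triple} is a set of three vertices such that every two are joined by a path disjoint from the closed neighborhood of the third. A graph without one is \emph{AT-free}. A \emph{leaf} is a vertex of degree one. The \emph{net} is a triangle with a leaf added at each vertex. The \emph{spider} $\langle c;\,aa',\,bb',\,ee'\rangle$ is the tree with edges $ca,aa',cb,bb',ce,ee'$.

Given a nonempty vertex set $S$, the \emph{level} of $v$ is $\lambda(v)=\min_{s\in S}d(s,v)$. The \emph{layer coloring from $S$} gives $v$ the color $\lambda(v)\bmod (D-1)$. A path is \emph{rising} if the level increases at every step. On a rising path with at most $D-1$ vertices, all colors are distinct.

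\section{AT-free graphs}

We use the following theorem on lexicographic breadth-first search (LexBFS). Recall that LexBFS runs in linear time and visits vertices in order of nondecreasing distance from its start.

\begin{lemma}[{Corneil, Olariu and Stewart~\cite{COS99}; see also \cite[Lemma 1]{Duc}}]\label{lem:lex}
Let $G$ be AT-free, let $x$ be the last vertex visited by a LexBFS, and let $v_1=x,v_2,\dots,v_n$ be the visiting order of a LexBFS from $x$. For every $j$, every $x,v_j$-path in $G[\{v_1,\dots,v_j\}]$ dominates this subgraph.
\end{lemma}

Consequently, if $i\le j$, every $x,v_j$-path in $G$ meets $N[v_i]$. To see this, apply the lemma to the part of the path between $x$ and its vertex of largest index.

\begin{theorem}\label{thm:at}
If $G$ is AT-free, then $\rvc(G)=D-1$. An optimal coloring can be found in $O(m^{3/2})$ time, and in linear time if $D$ is given.
\end{theorem}

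\begin{proof}
Take the order of Lemma~\ref{lem:lex}. Starting with $S=\emptyset$, scan $v_n,v_{n-1},\dots,v_1$, and add a vertex to $S$ whenever it is adjacent to all vertices already in $S$. Use the layer coloring from the clique $S$.

We first show that every $s\in S$ has a rainbow path to every vertex $v$. If $d(s,v)=\lambda(v)$, a shortest $s,v$-path is rising. Otherwise $d(s,v)=\lambda(v)+1$, and some shortest $s,v$-path steps to another vertex of $S$ and rises from there. In both cases the internal vertices form a rising path with at most $D-1$ vertices.

Pairs at distance at most two always have a rainbow path. So let $d(u,v)\ge3$, where $v$ is visited before $u$ and $u\notin S$. Some $s\in S$ is visited after $u$ and is not adjacent to $u$. Let $R$ be a rainbow $s,v$-path and $Q$ a shortest $v,x$-path. We now argue as in~\cite{Duc}. A vertex $q\in Q\cap N[u]$ would satisfy $d(x,q)\ge d(x,u)-1\ge d(x,v)-1$, and so would lie in $N[v]$. Hence $Q$ is disjoint from $N[u]$. Since $R\cup Q$ contains an $x,s$-path, $R$ meets $N[u]$. The last vertex $p$ of $R$ in $N[u]$ is a neighbor of $u$ and is internal to $R$. So the edge $up$, followed by the part of $R$ from $p$ to $v$, is a rainbow path.

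The set $S$ and the levels are found in linear time. The diameter of an AT-free graph can be computed in $O(m^{3/2})$ time~\cite{Duc}.
\end{proof}

The diameter of a permutation graph can be computed in $O(n^2)$ time~\cite{MPP}, so the theorem also recovers the running time of~\cite{LLW}.

\section{Diametral path graphs}

In this section $D\ge6$, and every connected induced subgraph of $G$ has a dominating shortest path. We first study how long paths can run alongside each other. We then choose the set $S$ and verify the layer coloring. The hypothesis on induced subgraphs is used only through the following elementary facts.

\begin{lemma}\label{lem:obs}
The graph $G$ has no induced cycle of length at least $7$. If $H$ is a connected induced subgraph with at least three vertices, then some shortest path of $H$ contains the neighbor of every leaf of $H$. In particular, $G$ has no induced net or spider.
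\end{lemma}

\begin{proof}
A shortest path in a cycle of length $k\ge7$ dominates at most $\lfloor k/2\rfloor+3<k$ vertices. A dominating path of $H$ must contain the neighbor of every leaf. In the net and the spider, these three neighbors are pairwise equidistant, so they lie on no common shortest path.
\end{proof}

\subsection{Long paths}

Let $Z=z_0\dots z_l$ be an induced path. A \emph{bypass} of $Z$ is a vertex outside $Z$ that is adjacent to neither end of $Z$ and has two nonadjacent neighbors on $Z$. A vertex $u$ \emph{avoids} $Z$ if $u\notin N[Z]$ and $u$ is adjacent to no bypass. It is \emph{remote} from $Z$ if
\begin{itemize}
\item $d(z_0,z_l)=D$ and $u$ avoids $Z$, or
\item $Z$ is a shortest path of length $D-1$ and $u\notin N[I(z_0,z_l)]$.
\end{itemize}
If $Z$ is a shortest path, a bypass is adjacent to $z_{i-1}$ and $z_{i+1}$ for some $2\le i\le l-2$, and it can replace $z_i$. Thus a vertex outside $N[I(z_0,z_l)]$ avoids $Z$, and is remote from $Z$ if $l\ge D-1$.

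\begin{observation}\label{obs}
Let $Z=z_0\dots z_l$ be a shortest path, $u\notin N[z_0]$ and $d(u,z_l)\ge l$. If $u\nsim z_1$, then $u$ avoids $Z$. If $d(u,z_l)>l$ or $d(u,z_0)\ge3$, then $u\notin N[I(z_0,z_l)]$.
\end{observation}

\begin{proof}
Every vertex of $N[u]\cap I(z_0,z_l)$ has distance at least $l-1$ from $z_l$, and so lies in $N(z_0,z_l)$.
\end{proof}

A vertex $p\notin Z$ is \emph{attached at $z_0$} if $p\sim z_0$ or $N(p)\cap Z=\{z_1\}$. Attachment at $z_l$ is defined symmetrically.

\begin{lemma}\label{lem:attach}
Let $Z$ be an induced path, and let $p\in N(Z)$ have a neighbor outside $N[Z]$. Then $p$ is a bypass of $Z$ or is attached at an end of $Z$.
\end{lemma}

\begin{proof}
Otherwise $N(p)\cap Z$ consists either of two consecutive internal vertices, which gives an induced net, or of one vertex $z_i$ with $2\le i\le l-2$, which gives an induced spider.
\end{proof}

\begin{lemma}\label{lem:hang}
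Let $u$ be remote from $Z=z_0\dots z_l$, let $\ell=d(z_0,z_l)$, and let $K$ be the component of $G-N[Z]$ containing $u$. There is an end of $Z$ at which all vertices of $N(K)$ are attached. Every vertex of $K$ is within distance $D-\ell+3\le4$ of this end.
\end{lemma}

We say that $u$ \emph{hangs} at this end.

\begin{proof}
First, $N(K)$ contains no bypass. Suppose $p$ is one, with first and last neighbors $z_a,z_b$ on $Z$. Since $p\nsim u$, there is an edge $kk'$ in $K$ with $p\sim k$ and $p\nsim k'$. Then $\langle p;\,kk',\,z_az_{a-1},\,z_bz_{b+1}\rangle$ is an induced spider. So by Lemma~\ref{lem:attach} each vertex of $N(K)$ is attached at an end.

Suppose that $p\in N(K)$ is attached at $z_0$ and $p'\in N(K)$ at $z_l$. They are distinct, as $\ell\ge5$. Put $e=1$ if $p\sim z_0$ and $e=2$ otherwise, and define $e'$ likewise for $p'$. Let $Q$ be a shortest $p,p'$-path among those with (possibly empty) interior in $K$. Let $R$ be a shortest one among those with nonempty interior in $Z$. Then $C=Q\cup R$ is an induced cycle.

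The length of $Q$ is at least $\ell-e-e'$. The length of $R$ is at least $\ell-(2-e)-(2-e')$: to make $R$ start at $z_0$, we add an edge if $e=1$ and replace $p$ by $z_0$ if $e=2$, and similarly at the other end. Hence $6\ge|C|\ge2\ell-4$. This forces $\ell=5=D-1$ and equality throughout. In particular, $Q$ extends through vertices of $Z$ to a shortest $z_0,z_l$-path $Z'$, and $u$ is remote from $Z'$ too.

Follow a path in $K$ from $u$ until it first reaches a vertex $k\in N[Q]$. Then $k\ne u$, the predecessor of $k$ is outside $N[C]$, and all neighbors of $k$ on $C$ are on $Q$. If $k$ has exactly one neighbor on the $6$-cycle $C$, we get an induced spider. If it has exactly two and they are adjacent, we get an induced net. Otherwise $k$ is a bypass of $Z'$, contrary to the first paragraph applied to $Z'$. So all of $N(K)$ is attached at one end, say $z_0$.

Now take a shortest path from a vertex of $K$ to $z_l$. Let $p$ be its first vertex outside $K$, reached after $a$ steps. Suppose $a\ge D-\ell+2$. Then $d(p,z_l)\le\ell-2$, and equality holds since $d(p,z_0)\le2$. Thus $p\nsim z_0$ and $p\sim z_1$, and the two vertices after $p$ lie outside $N[\{z_0,z_1\}]$. These two vertices, the two before $p$, and $z_1,z_0$ form an induced spider with center $p$. Hence $a\le D-\ell+1$, which gives the distance bound.
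\end{proof}

The next lemma is our main tool. Two long paths that avoid each other's first vertex must have adjacent second vertices.

\begin{lemma}\label{lem:rung}
Let $Y=y_0\dots y_k$ and $Z=z_0\dots z_l$ be induced paths. Suppose that $y_0$ is remote from $Z$, that $z_0$ avoids $Y$, and that $d(y_0,z_l),d(z_0,y_k)\ge5$. Then $N(y_1)\cap Z=\{z_1\}$ and $N(z_1)\cap Y=\{y_1\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hang}, $y_0$ hangs at $z_0$, and its component $K$ does not contain $y_k$. The first vertex $y_i$ outside $K$ is attached at $z_0$ but not adjacent to $z_0$, so $N(y_i)\cap Z=\{z_1\}$. The vertex $z_1$ is not a bypass of $Y$ and is adjacent to none of $y_0,y_{k-1},y_k$. Its neighbor $z_0$ is outside $N[Y]$. Lemma~\ref{lem:attach} gives $N(z_1)\cap Y=\{y_1\}$, so $i=1$.
\end{proof}

\begin{lemma}\label{lem:par}
Let $Y=y_0\dots y_l$ and $Z=z_0\dots z_l$ be shortest paths with $l\ge D-1$ and $d(y_0,z_l),d(z_0,y_l)\ge l$. Suppose that $y_0$ is remote from $Z$ and $z_0\notin N[Y]$.
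\begin{enumerate}[label=(\roman*)]
\item The paths $Y$ and $Z$ do not end with the same edge.
\item If $z_l$ is remote from $Y$, then $y_l\in N[Z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{obs} and Lemma~\ref{lem:rung}, $y_1\sim z_1$. The vertices $y_0,z_0$ are leaves of $H=G[Y\cup Z]$.

If (i) fails, $y_l$ is a third leaf. The adjacent vertices $y_1,z_1$ both have distance $l-2$ from $y_{l-1}$ in $H$. So these three vertices lie on no common shortest path of $H$, contrary to Lemma~\ref{lem:obs}.

If (ii) fails, $y_l$ and $z_l$ are leaves, and Lemma~\ref{lem:rung} applied to the reversed paths gives $y_{l-1}\sim z_{l-1}$. By Lemma~\ref{lem:obs}, the disjoint edges $y_1z_1$ and $y_{l-1}z_{l-1}$ lie on a shortest path of $H$. Then two of the distances in $H$ between $\{y_1,z_1\}$ and $\{y_{l-1},z_{l-1}\}$ differ by $2$. But each of them is $l-2$ or $l-1$.
\end{proof}

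\begin{lemma}\label{lem:last}
Let $u\notin N[s]$, $d(s,v)=D-1$ and $d(u,v)=D$. Let $Y=y_0\dots y_k$ be a shortest path from $u$ to a vertex $r\in F(s)$, with $s\notin N[Y]$. Then $d(s,y_1)=2$ and $k\ge D-1$. Moreover, for $c=y_{D-1}$:
\begin{enumerate}[label=(\roman*)]
\item every $s,c$-path of length at most $D-1$ meets $N[u]$;
\item $c\sim v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a shortest $s,v$-path. By Observation~\ref{obs}, $u$ is remote from $Z$ and $s$ avoids $Y$. So $y_1\sim z_1$ by Lemma~\ref{lem:rung}. Hence $d(s,y_1)=2$ and $D=d(s,r)\le k+1$.

Suppose a path $Q$ violates (i). Then $c\ne r$, so $k=D$, and $Q$ followed by $r$ is a shortest path. By Observation~\ref{obs}, $u$ is remote from it. It ends with the same edge as $Y$, contrary to Lemma~\ref{lem:par}(i).

Suppose $c\nsim v$. Then $c\notin N[Z]$ by (i). Since $d(v,u)=D$, Observation~\ref{obs} shows that $v$ is remote from $y_0\dots y_{D-1}$. This contradicts Lemma~\ref{lem:par}(ii).
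\end{proof}

\subsection{Forks and extreme vertices}

A \emph{fork} is a pair $\{w,u\}$ with $d(w,u)=3$ and $F(w)\cap F(u)\ne\emptyset$. Forks will turn out to be the only pairs for which our coloring could fail.

\begin{lemma}\label{lem:fork}
Let $\{w,u\}$ be a fork. Let $Z$ be a shortest path from $w$ to a vertex of $F(w)\cap F(u)$, and let $Y$ be a shortest path from $u$ to a vertex $v\in F(w)$. Then $u\notin N[Z]$, $w\notin N[Y]$, $N(y_1)\cap Z=\{z_1\}$ and $N(z_1)\cap Y=\{y_1\}$. Moreover, $d(u,v)\ge D-1$ and $y_{D-1}\in F(w)$.
\end{lemma}

\begin{proof}
The first four statements follow from Observation~\ref{obs} and Lemma~\ref{lem:rung}. They give $D=d(w,v)\le d(u,v)+1$. If $y_{D-1}\notin F(w)$, then $Y$ has length $D$ and some shortest $w,v$-path ends with the same edge as $Y$. By Observation~\ref{obs}, $u$ is remote from that path, contrary to Lemma~\ref{lem:par}(i).
\end{proof}

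\begin{lemma}\label{lem:two}
There are no forks $\{w,u\}$ and $\{w',u'\}$ such that all four distances between them are at least $D-1$.
\end{lemma}

\begin{proof}
Let $l$ be the least of the four distances. Suppose two disjoint pairs attain it, say $d(u,u')=d(w,w')=l$. By Observation~\ref{obs}, a shortest $u,u'$-path and a shortest $w,w'$-path then contradict Lemma~\ref{lem:par}(ii).

So $l=D-1$, and the pairs attaining it have a common vertex. By symmetry, $d(u,u')=D-1$ and $u',w'\in F(w)$. Choose $r\in F(w)\cap F(u)$, with $r=w'$ if possible, and let $Z$ be a shortest $w,r$-path. Then $u\notin N[Z]$, so $u'\sim z_{D-1}$ by Lemma~\ref{lem:last}(ii). Also $w'\sim z_{D-1}$: either $w'=r$, or $d(u,w')=D-1$ and the same lemma applies. This contradicts $d(u',w')=3$.
\end{proof}

We write $s\prec t$ if
\[
t\notin N[s],\qquad F(s)\subsetneq F(t),\qquad\text{and}\qquad N(t,v)\subseteq N(s)\ \text{ for all } v\in F(s).
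\]
A vertex $s$ is \emph{extreme} if $F(s)\neq\emptyset$ and there is no $t$ with $s\prec t$.

\begin{lemma}\label{lem:ext}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item If $F(s)\ne\emptyset$ and $s$ is not extreme, then $s\prec t$ for some extreme $t$.
\item If $s$ is extreme, $u\notin N[s]$ and $F(u)\not\subseteq F(s)$, then there is a shortest path $Y$ from $u$ to some vertex of $F(s)$ with $s\notin N[Y]$.
\item If $t$ is extreme and $F(s)\cap F(t)\ne\emptyset$, then $d(t,v)\ge D-1$ for all $v\in F(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that $\prec$ is transitive. Let $s\prec t\prec x$. If $x\sim s$, then for $v\in F(t)\setminus F(s)$ we get $s\in N(x,v)\subseteq N(t)$, which is false. Also $F(s)\subsetneq F(x)$, and $N(x,v)\subseteq N(t,v)\subseteq N(s)$ for all $v\in F(s)$. So $s\prec x$.

(ii) If some $v\in F(s)$ is not in $F(u)$, take any shortest $u,v$-path. Otherwise $F(s)\subsetneq F(u)$. Since $s\not\prec u$, some shortest path from $u$ to a vertex of $F(s)$ then has its second vertex outside $N(s)$. In both cases Observation~\ref{obs} applies.

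(iii) Let $r\in F(s)\cap F(t)$, and suppose $X$ is a $t,v$-path of length at most $D-2$. Then $t\notin N[s]$, and all other vertices of $X$ have distance at least $3$ from $s$. The vertices of a shortest $v,r$-path have distance at least $D/2\ge3$ from $s$. So there is an induced $t,r$-path $Z$ whose vertices other than $t$ have distance at least $3$ from $s$. In particular, $s$ is remote from $Z$. By (ii) and Observation~\ref{obs}, $t$ avoids some shortest path $Y$ from $s$ to a vertex of $F(t)$. Lemma~\ref{lem:rung} gives $y_1\sim z_1$. Thus $d(s,z_1)\le2$, a contradiction.
\end{proof}

\subsection{The coloring}

We choose $S$ in one of two ways.
\begin{itemize}
\item[(A)] If some extreme vertex $x$ belongs to a fork $\{x,w\}$, let $S=\{x\}$.
\item[(B)] Otherwise, choose an extreme vertex $s_0$. If $G$ has a fork, choose $s_0$ so that $F(s_0)$ contains a fork, which is possible by Lemma~\ref{lem:ext}(i). Extend $\{s_0\}$ to an inclusion-maximal set $S$ of extreme vertices with $\bigcap_{s\in S}F(s)\neq\emptyset$.
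\end{itemize}
In both cases $T=\bigcap_{s\in S}F(s)$ is nonempty and is the set of vertices of level $D$. In case (B), maximality gives:
\begin{equation}\label{eq:max}
\text{every extreme vertex $u$ with $F(u)\cap T\ne\emptyset$ belongs to $S$.}
\end{equation}

A \emph{parent} of $v$ is a neighbor of level $\lambda(v)-1$. Let $A(v)$ be the union of the rising paths that end at $v$. Note that $I(s,v)\subseteq A(v)$ for $s\in S\cap A(v)$. A \emph{link} for $u$ and $v$ is a rising path with at most $D-1$ vertices that meets both $N[u]$ and $N[v]$. If one exists, $u$ and $v$ are \emph{linked}, and they have a rainbow path in the layer coloring from $S$. We will show that all pairs are linked, using three simple facts.
\begin{itemize}
\item[(L1)] If $u,v$ are not linked, then $d(u,v)\ge3$, and every edge between $N(u)$ and $N(v)$ joins two vertices of the same level.
\item[(L2)] If $a\in N[u]\cap A(v)$, then $u,v$ are linked, except possibly when $\lambda(a)=0$ and $\lambda(v)=D$.
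\item[(L3)] If $u\prec t$, $v\in F(u)$, and $t,v$ are linked, then $u,v$ are linked.
\end{itemize}
For (L1), use links with one or two vertices. For (L2) with $a\neq v$, delete $v$ from a rising $a,v$-path. For (L3), note that $d(t,v)=D$, so a link for $t$ and $v$ contains a vertex of $N(t,v)\subseteq N(u)$.

\begin{lemma}\label{lem:end}
Let $Z=z_0\dots z_l$ be a rising path with $z_0\in S$ and $l\ge D-1$, and let $u$ be remote from $Z$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda(u)\le l-2$, then $u$ hangs at $z_0$.
\item If $l=D$ and $\lambda(u)=D-1$, then $N(p)\cap Z=\{z_{D-1}\}$ for every parent $p$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $u$ hangs at $z_l$, with component $K$. By Lemma~\ref{lem:hang}, $K\cap S=\emptyset$ and all vertices of $N(K)$ have level at least $l-2$. Every rising path from $S$ to $u$ meets $N(K)$, so $\lambda(u)\ge l-1$. This proves (i).

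In (ii), $u$ does hang at $z_l$, because $\lambda(u)>3$. A rising path from $S$ through $p$ to $u$ can meet $N(K)$ only in $p$. So $p$ is attached at $z_D$, and $p\nsim z_D$ because of its level.
\end{proof}

\begin{lemma}\label{lem:far}
If $\lambda(v)=D-1$ and $d(u,v)=D$, then $u$ and $v$ are linked.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:ext}(i) and (L3) we may assume that $u$ is extreme. By (L2), $u\notin N[A(v)]$. Choose $s\in S\cap A(v)$ with $|N(s,v)|$ maximum. Lemma~\ref{lem:ext}(ii) gives a shortest path $Y$ from $u$ to some $r\in F(s)$ with $s\notin N[Y]$. If we are in case (B) and $u\notin S$, we take $r\in T$. This is allowed by Observation~\ref{obs}, since then $d(u,r)<D$ by~\eqref{eq:max}.

Put $c=y_{D-1}$. By Lemma~\ref{lem:last}, we have $\lambda(y_1)\le2$ and $c\sim v$, and
\begin{equation}\label{eq:nopath}
\text{$A(v)$ contains no $s,c$-path of length at most $D-1$.}
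\end{equation}

We claim that $\lambda(c)\ge D-1$. Otherwise $c$ is a parent of $v$. Let $B=b_0\dots b_{D-2}$ be a rising path from a vertex $t=b_0\in S$ to $c$. Then $B\subseteq A(v)$, so $s\notin N[B]$ by~\eqref{eq:nopath}. Hence $b_1\in N(t,v)\setminus N(s,v)$. By the choice of $s$, there is a shortest $s,v$-path $Z$ with $z_1\notin N(t,v)$. Then $t\nsim z_1$, so $t$ avoids $Z$ by Observation~\ref{obs}.

Lemma~\ref{lem:ext}(iii) gives $d(t,r)\ge D-1$. So $r\ne c$, and $B$ followed by $r$ is a shortest path of length $D-1$. The vertex $s$ is remote from it, as $d(s,r)=D$. Now Lemma~\ref{lem:rung} gives $z_1\sim b_1$. The path $sz_1b_1\dots b_{D-2}$ contradicts~\eqref{eq:nopath}, and the claim follows.

If $\lambda(c)=D$, then $y_1\dots y_{D-1}$ is rising and is a link. So let $\lambda(c)=D-1$. In case (B) we have $u\in S$, since otherwise $c=r\in T$. Then $y_1\dots y_{D-1}$ is again a link. In case (A), a rising $s,c$-path meets $N[u]$ by Lemma~\ref{lem:last}(i), and deleting $s$ from it leaves a link.
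\end{proof}

\begin{lemma}\label{lem:long}
If $\lambda(v)\ge D-1$ and $\lambda(u)\le\lambda(v)-2$, then $u$ and $v$ are linked.
\end{lemma}

\begin{proof}
Suppose not, and put $l=\lambda(v)$. By Lemma~\ref{lem:far}, $d(u,v)\le l$.

\emph{Case 1: $u\notin N[A(v)]$.} Let $Y=y_0\dots y_k$ be a shortest $u,v$-path and $Z$ any rising path from $S$ to $v$. Then $u$ is remote from $Z$, and hangs at $z_0$ by Lemma~\ref{lem:end}. So some $y_i$ with $i\ge1$ has level at most $2$. If $k<l$, then $i=1$ and $y_1\dots y_k$ is rising, contrary to $y_1\notin A(v)$. Thus $k=l$.

Since $y_1\notin A(v)$, we have $y_1\nsim z_0$, so $z_0$ avoids $Y$. Lemma~\ref{lem:rung} gives $\lambda(y_1)\le2$. As $Z$ was arbitrary, Lemma~\ref{lem:par}(i) shows that $y_{l-1}$ is not a parent of $v$. Hence $\lambda(y_{l-1})\ge l$, so $y_1\dots y_{l-1}$ is rising and is a link.

\emph{Case 2: $u\in N[A(v)]$.} By (L2), $v\in T$ and $N[u]\cap A(v)\subseteq S$. It follows that $\lambda(u)=1$ and $d(u,v)=D$.

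In case (B), $u$ is not extreme by~\eqref{eq:max}. So $u\prec t$ for some extreme $t$, and $t\in S$ by~\eqref{eq:max}. The interior of a shortest $t,v$-path is a link for $t$ and $v$, and (L3) applies.

In case (A), we have $u\sim x$. Choose $r\in F(x)\cap F(w)$, with $r=v$ if possible. Let $Z$ be a shortest $x,r$-path, through $u$ if possible, and let $Y$ be a shortest $w,v$-path. By Lemma~\ref{lem:fork}, $N(y_1)\cap Z=\{z_1\}$ and $y_{D-1}\in T$. So $y_1\dots y_{D-1}$ rises from level $2$ to level $D$, and it ends in $N[v]$. It remains to show that $u\sim y_1$.

We have $z_1\in A(v)$, because either $r=v$ or $y_{D-1}=v$. Hence $u\notin N[z_1]$. By the choice of $Z$, this implies $u\nsim z_2$. Also $u\nsim z_3$ because of its level, and $u\notin N[w]$ because $d(x,w)=3$. The spider $\langle z_1;\,xu,\,y_1w,\,z_2z_3\rangle$ is not induced, so $u\sim y_1$.
\end{proof}

Call a rising path \emph{full} if it goes from $S$ to $T$. It \emph{serves} $u$ if it contains a vertex of $N[u]\setminus S$. Rerouting a full path through a bypass gives another full path.

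\begin{lemma}\label{lem:serve}
Every vertex of level at most $D-1$ is served by a full path. Moreover, suppose that $u,v$ are not linked, that a full path $W$ serves $u$, and that $v$ is not remote from $W$. Then some full path serves $u$ and meets $N[v]$.
\end{lemma}

\begin{proof}
If $\lambda(u)\le D-2$, Lemma~\ref{lem:long} gives a link for $u$ and a vertex of $T$. This link reaches level $D-1$, so it is disjoint from $S$, and it extends to a full path. If $\lambda(u)=D-1$, take any full path. If $u$ is not remote from it, it serves $u$, possibly after rerouting. Otherwise a parent of $u$ lies on a full path, by Lemma~\ref{lem:end}(ii).

For the second statement, let $W=w_0\dots w_D$. We may assume that $v\notin N[W]$. Then $v$ is adjacent to a bypass $b$, which can replace some $w_i$ with $2\le i\le D-2$. Suppose the rerouted path does not serve $u$. Then $u\notin N[b]$ and $w_i\in N[u]\cap W\subseteq\{w_0,w_i\}$. If $u\sim w_0$, then $i=2$ and $w_0w_1b$ is a link. Otherwise $w_0,w_D,u,v$ are leaves of $G[W\cup\{b,u,v\}]$. By Lemma~\ref{lem:obs}, $w_1,w_{D-1},w_i,b$ lie on one shortest path of this subgraph. That is impossible, because $w_i$ and $b$ have the same distance from $w_1$ and the same distance from $w_{D-1}$.
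\end{proof}

We can now describe the pairs that are left.

\begin{lemma}\label{lem:left}
If $u$ and $v$ are not linked, then $\{u,v\}$ is a fork of one of two kinds.
\begin{itemize}
\item \emph{Top fork:} $u,v\in T$.
\item \emph{Bottom fork:} $T\subseteq F(u)\cap F(v)$; for every $r\in T$, all vertices of $N(u,r)\cup N(v,r)$ have level~$1$; and $u,v$ have distance at least $D-1$ from every vertex of level at least $D-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\lambda(u)\le\lambda(v)$.

\emph{Case 1: $\lambda(u)\ge D-1$.} By (L2), $u\notin N[A(v)]$ and $v\notin N[A(u)]$. Apply Lemma~\ref{lem:rung} to the reversals of rising paths from $S$ to $u$ and to $v$. It shows that every parent of $u$ is adjacent to every parent of $v$. By (L1), $d(u,v)=3$ and $\lambda(u)=\lambda(v)$. If this level is $D$, we have a top fork.

Suppose it is $D-1$. A full path meeting $N[u]$ and $N[v]$ would contain a link. So by Lemma~\ref{lem:serve}, each of $u,v$ is remote from every full path serving the other. Lemma~\ref{lem:end}(ii), applied to a full path serving $v$, shows that a parent $p$ of $u$ lies on some full path. Applied to this new path, it shows that no parent of $v$ is adjacent to $p$, a contradiction.

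\emph{Case 2: $\lambda(u)\le D-2<\lambda(v)$.} By Lemma~\ref{lem:long}, $\lambda(u)=D-2$ and $\lambda(v)=D-1$. Since $D-2>3$, Lemmas~\ref{lem:end}(i) and~\ref{lem:hang} show that $u$ is remote from no full path. By Lemma~\ref{lem:serve}, some full path meets $N[u]$ and $N[v]$. Its last four vertices form a link, a contradiction.

\emph{Case 3: $\lambda(v)\le D-2$.} Let $W=w_0\dots w_D$ and $W'=w'_0\dots w'_D$ be any full paths serving $u$ and $v$, respectively. Suppose some full path contains $a\in N[u]\setminus S$ and $b\in N[v]$. Both have level at most $D-1$, and if $\lambda(b)=0$ then $\lambda(a)\le2$. So the subpath between them is a link. Hence, by Lemmas~\ref{lem:serve} and~\ref{lem:end}(i), $v$ is remote from $W$ and hangs at $w_0$. In particular, $\lambda(u)\le\lambda(v)\le3$. A full path meeting $N[u]$ and $N[v]$ would now give a link with at most $5\le D-1$ vertices. Hence $u$ is remote from $W'$ and hangs at $w_0'$. From here on, $u$ and $v$ play symmetric roles.

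Let $\lambda(z)\ge D-1$. The component of $v$ in $G-N[W]$ has levels at most $3$. So a shortest $v,z$-path leaves it, at a vertex attached at $w_0$. It follows that
\begin{equation}\label{eq:low}
d(v,z)\ge\lambda(z)-1 .
\end{equation}
If equality holds, the second vertex $p$ of the path has level $2$, satisfies $N(p)\cap W=\{w_1\}$, and the path rises from $p$ on. The same holds for $u$ and $W'$.

Let $Y$ be a shortest path from $u$ to the set $T$, and choose $Y$ and $W$ so that $Y-u\subseteq W$. If $Y$ has length $D-1$, this is possible by the equality case of~\eqref{eq:low}. Otherwise $T\subseteq F(u)$, and for any $W$ serving $u$ we can take $Y=uw_1\dots w_D$. Choose $Z$ and $W'$ for $v$ in the same way. By symmetry, $Y$ is not longer than $Z$.

By Observation~\ref{obs}, $v$ is remote from $Y$. Also $u$ avoids $Z$: a bypass of $Z$ has level at least $2$, so one adjacent to $u$ would be a bypass of $W'$. Lemma~\ref{lem:rung} gives $y_1\sim z_1$. By (L1), $d(u,v)=3$ and $\lambda(y_1)=\lambda(z_1)\in\{1,2\}$. If this level were $2$, the equality case of~\eqref{eq:low} would give $z_1\nsim w_2=y_1$. So it is $1$. Thus $Y$ and $Z$ have length $D$, we have $T\subseteq F(u)\cap F(v)$, and $\{u,v\}$ is a fork.

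For $r\in T$, every vertex of $N(u,r)$ is adjacent to $z_1$ by Lemma~\ref{lem:fork}, and so has level $1$ by (L1). Finally, suppose $\lambda(z)\ge D-1$ and $d(v,z)\le D-2$. Then equality holds in~\eqref{eq:low}, so a neighbor of $v$ of level $2$ is adjacent to $w_1=y_1$, contrary to (L1). Both arguments apply with $u$ and $v$ exchanged. So $\{u,v\}$ is a bottom fork.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph of diameter $D\ge6$ in which every connected induced subgraph has a dominating shortest path. Then $\rvc(G)=D-1$, and an optimal coloring can be found in $O(n^4)$ time.
\end{theorem}

\begin{proof}
Suppose $u$ and $v$ are not linked. By Lemma~\ref{lem:left}, there are four cases.

\emph{Case (A), top fork.} Here $u,v\in F(x)$. Lemma~\ref{lem:fork}, applied to the fork $\{x,w\}$, gives $d(w,u),d(w,v)\ge D-1$. This contradicts Lemma~\ref{lem:two}.

\emph{Case (A), bottom fork.} Since $d(u,v)=3$, we may assume $u\notin N[x]$. We have $F(x)=T\subseteq F(u)$, and $N(u,r)\subseteq N(x)$ for all $r\in T$. On a shortest path from $v$ to a vertex of $T$, the second vertex has level $1$, so the penultimate vertex has level $D-1$. By Lemma~\ref{lem:fork}, it lies in $F(u)\setminus F(x)$. Thus $x\prec u$, although $x$ is extreme.

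\emph{Case (B), bottom fork.} Since $G$ has a fork, $F(s_0)$ contains one. By Lemma~\ref{lem:ext}(iii), applied to $s_0$ and each $t\in S$, both of its vertices have level at least $D-1$. So they have distance at least $D-1$ from $u$ and $v$, contrary to Lemma~\ref{lem:two}.

\emph{Case (B), top fork.} No extreme vertex belongs to a fork, so $u\prec t$ for some extreme $t$. Take $s\in S$, a shortest $v,s$-path $Y$, and a vertex $z\in N(t,s)$. Then $z\in N(u,s)$, so $\lambda(z)=D-1$. By Lemma~\ref{lem:fork}, we have $u\notin N[Y]$, $N(z)\cap Y=\{y_1\}$ and $y_{D-1}\in F(u)\subseteq F(t)$. In particular, $1\le d(t,v)\le3$. Since $s\in F(t)\cap F(v)$ and $\{t,v\}$ is not a fork, there is a vertex $q\in N(t)\cap N[v]$.

As $d(u,v)=3$, we have $q\notin N[u]$. So $q\notin N(t,a)$ for every $a\in F(u)$, which means that $F(u)\subseteq F(q)$. Hence $q\in T$ and $d(q,y_{D-1})=D$. The latter gives $q\ne v$ and $q\notin N[\{y_1,y_2,y_3\}]$. The spider $\langle y_1;\,vq,\,zu,\,y_2y_3\rangle$ is not induced, so $q\sim z$. This edge joins $N(v)$ to $N(u)$ and has levels $D$ and $D-1$, contrary to (L1).

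So all pairs are linked, and the layer coloring from $S$ is a rainbow vertex coloring with $D-1$ colors. The distances and forks can be computed from their definitions in $O(n^3)$ time, and the relation $\prec$ in $O(n^4)$ time. One greedy pass then finds $S$, and one breadth-first search finds the coloring.
\end{proof}

\section{Conclusion and open problems}

We have proved Conjecture~\ref{conj} for all AT-free graphs and for all diameters other than $3$, $4$ and $5$. These three values are the main open problem. The first step that breaks down for them is Lemma~\ref{lem:hang}: a component can be attached at both ends of a short path without creating an induced cycle of length $7$ or more.

Diameter $3$ will need more than the facts in Lemma~\ref{lem:obs}. Take a cycle $c_0\dots c_4$ and add vertices $h_i$ with $N(h_i)=\{c_i,c_{i+1}\}$, with indices modulo $5$. This graph has diameter $3$ and satisfies the conclusions of Lemma~\ref{lem:obs}. The only shortest $h_{i-1},h_{i+1}$-path has internal vertices $c_i$ and $c_{i+1}$. So a rainbow vertex coloring with two colors would properly color the $5$-cycle, which is impossible. The graph has no dominating diametral path, and so it does not refute the conjecture.

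Our rainbow paths need not be shortest paths. It would also be interesting to determine, for AT-free graphs, the complexity of the strong variant in which they must be.

\end{document}
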